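\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bm}{\mathbf m}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Multilinear spherical convolution operators]{Sharp $L^p$ estimates for multilinear spherical convolution operators on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq2$ and functions $f_1,\dots,f_n$ on $\R$, let
$$T(f_1,\dots,f_n)(x)=\int_{\Sp}\prod_{j=1}^nf_j(x-\sigma_j)\,d\sigma .$$
We determine all exponents $1\le p_j,r\le\infty$ for which $T$ maps $\prod_jL^{p_j}(\R)$ into $L^r(\R)$. For $n\ge3$ the necessary conditions of Shrivastava and Shuin are sufficient, with no exceptional boundary point. For $n=2$ we cover all $r>0$, and exactly six line segments have to be removed. For $n\geq 3$ the characterization extends to all $r>0$ provided $\sum_j1/p_j<n-\frac12$. Some such restriction is unavoidable: for $n\geq3$ we find a new necessary condition, and we show that $T$ does not map $L^1\times\dots\times L^1$ into any $L^r$.
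\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Let $n\ge2$ and let $d\sigma$ be the rotation invariant probability measure on $\Sp\subset\R^n$. This paper concerns the operator
\begin{equation*}
T(f_1,\dots,f_n)(x)=\int_{\Sp}\prod_{j=1}^nf_j(x-\sigma_j)\,d\sigma,\qquad x\in\R .
\end{equation*}
We say that $T$ is of strong type at $(p_1,\dots,p_n;r)$, or at the point $(\frac1{p_1},\dots,\frac1{p_n};\frac1r)$, if
\begin{equation}\label{bdd}
\|T(f_1,\dots,f_n)\|_r\lesssim\prod_{j=1}^n\|f_j\|_{p_j}.
\end{equation}
Since $T$ is positive, all functions are taken to be non-negative and Borel. Implicit constants may depend on $n$ and the exponents, and any further dependence is shown by a subscript. We write $\#A$ for the cardinality of $A$, and $\one=(1,\dots,1)$.

Oberlin~\cite{O} studied \eqref{bdd} for equal exponents $p_j$. He found the necessary conditions below and proved their sufficiency away from two boundary segments. Those segments were treated by Bak and Shim~\cite{BS}.

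\begin{theorem}\cite{O,BS}
Let $n\ge3$ and $1\le p,r\le\infty$. Then $T$ is of strong type at $(p,\dots,p;r)$ if and only if
$$\frac1r\le\frac np,\qquad\frac{n+1}p\le n-1+\frac2r,\qquad\frac{n+2}p\le n+\frac1r .$$
\end{theorem}

For $n=2$, Bak and Shim proved the strong type estimate on a part of the critical boundary and showed that it fails at $(3,3;\infty)$. Shrivastava and Shuin~\cite{SS} took up the case of unequal exponents.

\begin{theorem}\cite{SS}\label{SS}
Let $1\le p_j,r\le\infty$. If $T$ is of strong type at $(p_1,\dots,p_n;r)$, then
\begin{enumerate}[i)]
\item $\frac1r\le\sum_{j=1}^n\frac1{p_j}$;
\item $\sum_{j=1}^n\frac1{p_j}+\frac1{p_k}\le n-1+\frac2r$ for every $k$;
\item $\sum_{j=1}^n\frac1{p_j}+\frac1{p_k}+\frac1{p_l}\le n+\frac1r$ for all $k\ne l$.
\end{enumerate}
\end{theorem}

They also proved estimates at the vertices of the polytope defined by these conditions, but not all of them are of strong type. For $n\ge3$ they obtained restricted type at
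$$E=(\tfrac{n-1}n,\dots,\tfrac{n-1}n,0;0),\qquad P=(\tfrac{n-1}n,\dots,\tfrac{n-1}n,1;1),$$
and restricted weak type at $K=(\frac{n-1}n,\dots,\frac{n-1}n,1,0;\frac1n)$. Thus \eqref{bdd} was not decided at these vertices, nor on all of the adjacent faces. For $n=2$ they showed that \eqref{bdd} fails at several vertices and along two edges.

In the range $r<1$ the earlier results that we know of concern $n=2$. Christ and Zhou~\cite[Lemma 2.2]{CZ} proved \eqref{bdd} when $p_1,p_2>1$ and $\frac1r=\frac1{p_1}+\frac1{p_2}$. Recently Wei~\cite{W}, answering a question of Borges~\cite{Bo}, showed that $T$ maps $L^1\times L^1$ into $L^{1/2,\infty}$ but not into $L^{1/2}$. For the analogous bilinear average on $\R^d$, $d\geq 2$, the strong $L^1\times L^1\to L^{1/2}$ bound does hold~\cite{IPS}.

Here we settle the strong type problem for $1\le p_j,r\le\infty$ in every dimension. We also settle it for all $r>0$ when $n=2$, and for all $r>0$ and $\sum_j1/p_j<n-\frac12$ when $n\ge3$. In the remaining corner we show that the obvious guess, namely that i)--iii) are still sufficient, is false.

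Rather than interpolating between vertices, we decompose the sphere according to the sizes of all $n+1$ linear forms $\sigma_1,\dots,\sigma_n,\sum_j\sigma_j$, and estimate every piece for a whole range of exponents at once. Several ingredients are borrowed. The examples for i)--iii), and the simplest cases of Lemma~\ref{slice}, come from \cite{O,BS,SS}. The summation in Proposition~\ref{sum} is a direct form of multilinear real interpolation \cite{Ch,J}, which was applied to $T$ in \cite{BS,SS}. Passing from $L^1$ to $L^{1/2}$ by localization is an idea of \cite{GK,KS}; see also \cite{IPS}. The expansion \eqref{normal} is an instance of the classical fact that a planar $3$-web is additive to second order; the third order obstruction appears, for example, in \cite{RZ}.

Section~\ref{main} contains the statements, and the necessary conditions are proved in Section~\ref{nec}. Section~\ref{dyadic} develops the estimates common to all dimensions. Sections~\ref{two} and~\ref{all} treat $n=2$ and $n\ge3$ respectively.

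\section{Main results}\label{main}

\subsection{Necessary part}

\begin{theorem}\label{thm:nec}{\bf (Necessary conditions)}
Let $0<p_j,r\le\infty$ and suppose that $T$ is of strong type at $(p_1,\dots,p_n;r)$. Then $p_j\ge1$ for all $j$, and {\rm i)--iii)} hold. If $n\ge3$, then in addition
\begin{enumerate}[i),start=4]
\item $12\sum_{j=1}^n\frac1{p_j}-\big(\frac1{p_k}+\frac1{p_l}+\frac1{p_m}\big)\le12(n-1)+\frac4r$ for all distinct $k,l,m$;
\item $(p_1,\dots,p_n)\ne(1,\dots,1)$.
\end{enumerate}
\end{theorem}

The new conditions are iv) and v). For example, when $r=\frac12$ and $1\le p<\frac{12n-3}{12n-4}$, the exponents $(p,\dots,p;r)$ satisfy i)--iii) but not iv).

\subsection*{A symmetric form of the conditions}
Let $\cN=\{0,1,\dots,n\}$. We encode the exponents by the vector $\beta=(\beta_j)_{j\in\cN}$, where
$$\beta_0=\frac1r,\qquad\beta_j=1-\frac1{p_j}\quad(1\le j\le n),$$
and we put $\alpha_j=1-\beta_j$. For $L\subset\cN$ write $\beta(L)=\sum_{j\in L}\beta_j$ and $L^c=\cN\setminus L$. Set
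$$|\beta|=\beta(\cN),\qquad \kappa=\min_{k\ne l\in\cN}(\beta_k+\beta_l),\qquad b=\sum_{j=1}^n\beta_j,\qquad s=\max\{\beta_0-1,0\}.$$
Condition i) reads $|\beta|\le n$. Conditions ii) and iii) together read
\begin{equation}\label{knapp}
|\beta|+\kappa\ge2,
\end{equation}
with ii) coming from the pairs that contain the index $0$.

\subsection{Sufficient part: the case $n=2$}

\begin{theorem}\label{thm:two}{\bf (Characterization for $n=2$)}
Let $n=2$, $1\le p_1,p_2\le\infty$ and $0<r\le\infty$.
\begin{enumerate}
\item If $p_1,p_2>1$ and $r<\infty$, then $T$ is of strong type at $(p_1,p_2;r)$ if and only if {\rm i)--iii)} hold.
\item If $p_1=1$, $p_2=1$ or $r=\infty$, then $T$ is of strong type at $(p_1,p_2;r)$ if and only if {\rm i)} holds and all inequalities in {\rm ii)} and {\rm iii)} hold strictly.
\end{enumerate}
\end{theorem}

To describe the excluded set, consider the points
$$E=(0,\tfrac12;0),\ \ B=(\tfrac13,\tfrac13;0),\ \ K=(0,1;\tfrac12),\ \ G=(\tfrac13,1;\tfrac23),\ \ W=(1,1;2),$$
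the first four of which are labelled as in \cite{SS}. Within the polytope defined by i)--iii), strong type fails exactly on the closed segments $EB$, $KG$, $GW$ and their mirror images under $p_1\leftrightarrow p_2$. The failure was known on $EB$ and at $K$, $G$, $(\frac12,1;1)$ \cite{BS,SS}, and at $W$ \cite{W}.

\subsection{Sufficient part: the case $n\ge3$}

\begin{theorem}\label{thm:all}{\bf (Characterization for $n\ge3$)}
Let $n\ge3$, $1\le p_j\le\infty$ and $0<r\le\infty$. Assume that
$$r\ge1\qquad\text{or}\qquad\sum_{j=1}^n\frac1{p_j}<n-\frac12 .$$
Then $T$ is of strong type at $(p_1,\dots,p_n;r)$ if and only if {\rm i)--iii)} hold.
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item In particular, for $n\ge3$ the operator is of strong type on the entire closed polytope of \cite{SS}, including the vertices $E$, $P$ and $K$.
\item Condition {\rm iii)} implies $b\ge\frac n{n+2}(2-\frac1r)$, and $\sum_j1/p_j=n-b$. Hence the hypothesis $r\geq1$ can be relaxed to $r>\frac{2n}{3n-2}$.
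\item We do not determine the full range when $n\ge3$, $r\le\frac{2n}{3n-2}$ and $\sum_j1/p_j\ge n-\frac12$, and we do not claim that {\rm iv)} or the number $\frac12$ is optimal. By Lemma~\ref{points} below, estimates in this corner constrain the points of a Cartesian product that lie near a quadric. This is a discretized problem of Elekes--Szab\'o type; see \cite{SZ} for the exact version.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{thm:nec}}\label{nec}

Throughout this section we assume \eqref{bdd}.

\subsection*{The conditions $p_j\ge1$ and i)--iii)}
We check that the known examples apply for all $r>0$. Let $C$ be a large constant and let $\epsilon\to0$.

Take $f_j=\chi_{[0,\epsilon]}$ and all other functions equal to $\chi_{[-2,2]}$. Then $T\gtrsim\epsilon$ on $[-\frac12,\frac12]$, so $p_j\ge1$. Taking all functions equal to $\chi_{[-1/\epsilon,1/\epsilon]}$ gives i).

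For ii), let $f_k$ be the characteristic function of the $C\epsilon^2$-neighbourhood of $1$, and let the others be $\chi_{[-C\epsilon,C\epsilon]}$. If $|x|\le\epsilon^2$, then every $\sigma$ within distance $\epsilon$ of $-e_k$ contributes, so $T\gtrsim\epsilon^{n-1}$ at $x$. This gives ii).

For iii), let $f_k$ and $f_l$ be the characteristic functions of the $C\epsilon^2$-neighbourhoods of $2^{-1/2}$ and $-2^{-1/2}$, and let the others be $\chi_{[-C\epsilon,C\epsilon]}$. Let $|x|\le\epsilon$. Suppose that $|x-\sigma_k-2^{-1/2}|\le\epsilon^2$, that $|\sigma_j|\le\epsilon$ for $j\ne k,l$, and that $\sigma_l>0$. Then $\sigma_l=2^{-1/2}+x+O(\epsilon^2)$. Hence $T\gtrsim\epsilon^n$ at $x$, which gives iii).

\subsection*{Two tools}
For $y\in\R^n$ let $\bar y=\frac1n\sum_jy_j$ and $D(y)=\sum_j(y_j-\bar y)^2-1$.

\begin{lemma}\label{points}
Let $A_1,\dots,A_n\subset\R$ be finite, let $\epsilon$ be small, and let $Y\subset\prod_jA_j$ satisfy $|D(y)|\lesssim\epsilon^2$ for all $y\in Y$. If $X$ is the $\epsilon$-neighbourhood of $\{\bar y:y\in Y\}$, then
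$$\epsilon^{2(n-1)}|X|^{1/r}\lesssim\prod_{j=1}^n(\epsilon^2\,\#A_j)^{1/p_j}.$$
\end{lemma}

\begin{proof}
Let $f_j$ be the characteristic function of the $C\epsilon^2$-neighbourhood of $A_j$. If $y\in Y$ and $|x-\bar y|\le\epsilon$, then
$$|x\one-y|^2=1+D(y)+n(x-\bar y)^2=1+O(\epsilon^2).$$
So, for $C$ large, the integrand of $T$ equals $1$ on a cap of radius $\epsilon^2$. Hence $T\gtrsim\epsilon^{2(n-1)}$ on $X$.
\end{proof}

Now let $n\ge3$, and let $a^0$ be the unit vector in the direction $(1,-1-2\sqrt2,2\sqrt2,0,\dots,0)$, so that $D(a^0)=0$. Let $a$ be near $a^0$ with $D(a)=0$, and put $\lambda_j=a_j-\bar a$. Then
$$D(a+z)=2\sum_j\lambda_jz_j+\sum_jz_j^2-\frac1n\Big(\sum_jz_j\Big)^2 .$$
For $j=1,2,3$ let $\psi_j(u)=a_j+u/\lambda_j+d_ju^2$, and set
$$y(u,v)=\big(\psi_1(u),\psi_2(-u-v),\psi_3(v),a_4,\dots,a_n\big).$$
The polynomial $D(y(u,v))$ has no constant or linear term. Its quadratic part is
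$$2\lambda_1d_1u^2+2\lambda_2d_2(u+v)^2+2\lambda_3d_3v^2$$
plus a form that does not depend on the $d_j$. Since $u^2,(u+v)^2,v^2$ are a basis of the quadratic forms in two variables, we can choose the $d_j$, smoothly in $a$, so that the quadratic part vanishes. For small $u,v$ we then have
\begin{equation}\label{normal}
D(y(u,v))=O(|u|^3+|v|^3),\qquad\overline{y(u,v)}=\bar a+c\,(u+\tau v)+O(u^2+v^2),
\end{equation}
where
$$c=\frac{\lambda_1^{-1}-\lambda_2^{-1}}n\ne0,\qquad\tau=\frac{\lambda_3^{-1}-\lambda_2^{-1}}{\lambda_1^{-1}-\lambda_2^{-1}} .$$
At $a=a^0$ we have $\tau=\frac{1+4\sqrt2}{8+4\sqrt2}$, a quadratic irrational in $(\frac13,\frac23)$.

\subsection*{Condition iv)}
By symmetry we may assume that the three indices are $1,2,3$. Take $a=a^0$ and a large integer $k$, and put $\epsilon=k^{-6}$. Let
$$Y=\{y(ik\epsilon,i'k\epsilon):1\le i,i'\le k\},$$
and let $A_j$ be the set of $j$-th coordinates of points of $Y$. Then $\#A_j\le2k$ for $j\le3$ and $\#A_j=1$ for $j>3$.

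Here $|u|,|v|\le k^2\epsilon=\epsilon^{2/3}$. So \eqref{normal} gives $|D|\lesssim\epsilon^2$ on $Y$, and the error term for $\bar y$ is $O(\epsilon^{4/3})$. As $\tau$ is a quadratic irrational, the $k^2$ numbers $i+\tau i'$ are $\gtrsim k^{-1}$ apart. The corresponding means $\bar y$ are therefore $\gtrsim\epsilon$ apart, and $|X|\gtrsim k^2\epsilon=\epsilon^{2/3}$. Lemma~\ref{points} gives
$$\epsilon^{2(n-1)+\frac2{3r}}\lesssim\epsilon^{2\sum_j\frac1{p_j}-\frac16(\frac1{p_1}+\frac1{p_2}+\frac1{p_3})},$$
and iv) follows on letting $k\to\infty$.

\subsection*{Condition v)}
Suppose that all $p_j=1$. Let $a(t)$, $t\in I$, be a smooth arc through $a^0$ with $D(a(t))=0$, $a_1(t)=t$ and $a_j(t)=a_j^0$ for $j\ge3$. We fix the compact interval $I$ so short that \eqref{normal} holds uniformly along the arc, that $\frac13\le\tau\le\frac23$, and that
$$\frac d{dt}\,\overline{a(t)}=\frac1n\Big(1-\frac{\lambda_1}{\lambda_2}\Big)\ge\frac1n .$$

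Fix an integer $k\ge2$, and let $\epsilon$ be sufficiently small in terms of $k$. Put
$$A_3=\{a_3^0+\epsilon(10k)^i:1\le i\le k\},\qquad A_j=\{a_j^0\}\quad(j>3).$$
For $t\in I$ let $v_i=v_i(t)$ be the small solution of $\psi_3(v)=a_3^0+\epsilon(10k)^i$, where the $\psi_j$ belong to the point $a(t)$. It is smooth in $(t,\epsilon)$, and $v_i=\lambda_3\epsilon(10k)^i+O_k(\epsilon^2)$. For each of the $M=k^{k+1}$ pairs
$$\omega=(\nu,i)\in\{0,\dots,k-1\}^k\times\{1,\dots,k\}$$
define
$$y^\omega(t)=y\Big(\sum_{h=1}^k\nu_hv_h,\ v_i\Big),\qquad x_\omega(t)=\overline{y^\omega(t)} .$$
For fixed $t$, the first coordinate of $y^\omega(t)$ takes at most $k^k$ values. The second takes at most $(k+1)^k\le3k^k$ values, and the third lies in $A_3$. By \eqref{normal} we have $|D(y^\omega(t))|\le\epsilon^2$ and
$$x_\omega(t)=\overline{a(t)}+c\lambda_3\epsilon\sum_{h=1}^k(\nu_h+\tau\delta_{hi})(10k)^h+O_k(\epsilon^2).$$

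Different $\omega$ have different strings of digits $\nu_h+\tau\delta_{hi}$, and two unequal digits differ by an amount between $\frac13$ and $k$. Looking at the highest place where two strings differ, we see that the corresponding sums differ by at least $1$. So the $M$ points $x_\omega(t)$ are $\gtrsim\epsilon$ apart. Their $\epsilon$-neighbourhood $X(t)$ therefore has measure $\gtrsim M\epsilon$. Moreover $x_\omega'(t)\ge\frac1n-O_k(\epsilon)\ge\frac1{2n}$.

Choose $t\in I$ uniformly at random, and let $\pi(x)$ be the probability that $x\in X(t)$. The last two facts give
$$\int\pi(x)\,dx\gtrsim M\epsilon,\qquad\pi(x)\lesssim M\epsilon .$$
Take $R=\lceil(M\epsilon)^{-1}\rceil$ independent samples $t_1,\dots,t_R$. Since $R\pi\lesssim1$, the expected measure of $X=\bigcup_iX(t_i)$ is
$$\int\big(1-(1-\pi(x))^R\big)\,dx\gtrsim R\int\pi(x)\,dx\gtrsim1 .$$
Fix samples for which $|X|\gtrsim1$. Let $Y$ consist of all the points $y^\omega(t_i)$, and let $A_1,A_2$ be the sets of their first and second coordinates. Then $\#A_1,\#A_2\le3k^kR\lesssim(k\epsilon)^{-1}$, and Lemma~\ref{points} gives
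$$\epsilon^{2(n-1)}\lesssim\epsilon^{2n}(k\epsilon)^{-2}k=k^{-1}\epsilon^{2(n-1)} .$$
The implicit constant does not depend on $k$, so this is a contradiction. The same example rules out every weak type estimate $L^1\times\dots\times L^1\to L^{r,\infty}$. \qed

\section{Estimates for dyadic pieces}\label{dyadic}

\subsection*{Local norms}
For $\Omega\subset\Sp$ let $T_\Omega$ be the operator obtained by integrating over $\Omega$ only. For $\beta\in[0,\infty)\times[0,1]^n$ let $\|T_\Omega\|_\beta$ be the best constant in
$$\|T_\Omega(f_1,\dots,f_n)\|_{L^r([0,1])}\le C\prod_{j=1}^n\|f_j\|_{p_j},$$
for functions supported in $[-1,2]$. We use three consequences of H\"older's inequality.
\begin{itemize}
\item \emph{Monotonicity.} If $\beta\le\beta'$ in each coordinate, then $\|T_\Omega\|_{\beta'}\lesssim\|T_\Omega\|_\beta$.
\item \emph{Convexity.} We have $\|T_\Omega\|_{(1-t)\beta+t\beta'}\le\|T_\Omega\|_\beta^{1-t}\|T_\Omega\|_{\beta'}^t$. To see this, write $f_j=g_j^{1-t}h_j^t$ with suitable powers $g_j,h_j$ of $f_j$, and use $T_\Omega(f)\le T_\Omega(g)^{1-t}T_\Omega(h)^t$.
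\item \emph{Globalization.} If $\|T\|_\beta<\infty$ and i) holds, then \eqref{bdd} holds. Indeed, by translation invariance, $\|T(f)\|_{L^r([i,i+1])}\lesssim\prod_j\|f_j\|_{L^{p_j}([i-1,i+2])}$. By i), the $\ell^r$ norm in $i\in\mathbb Z$ of the right side is $\lesssim\prod_j\|f_j\|_{p_j}$.
\end{itemize}
We put $\varrho=\min\{r,1\}$, so that $\|\cdot\|_\beta^\varrho$ is subadditive.

\subsection*{Slices}
Write $y_0=x$ and $y_j=x-\sigma_j$, and let $Q(y)=\sum_{j=1}^n(y_0-y_j)^2$ on $\R^{n+1}$. Then
\begin{equation}\label{form}
\int f_0\,T_\Omega(f_1,\dots,f_n)\,dx=c_n\int_{\R^{n+1}}\prod_{j\in\cN}f_j(y_j)\,\chi_\Omega(\sigma)\,\delta(Q(y)-1)\,dy,
\end{equation}
where $\delta(Q-1)\,dy$ is surface measure on $\{Q=1\}$ divided by $|\nabla Q|$. Put $w_j=\frac12\partial_jQ$, that is,
$$w_0=\sigma_1+\dots+\sigma_n,\qquad w_j=-\sigma_j\quad(1\le j\le n).$$
We discard the null set on which some $w_j$ vanishes. The integral in \eqref{form} can then be computed by integrating first in any non-empty group of variables $y_S=(y_j)_{j\in S}$.

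\begin{lemma}\label{slice}
Let $i\in S\subsetneq\cN$. Suppose that on $\Omega$ we have $|w_j|\lesssim\epsilon_j$ for all $j\in S$, and $|w_i|\gtrsim\epsilon_i$. Then, uniformly in the remaining variables,
$$\int\chi_\Omega\,\delta(Q-1)\,dy_S\lesssim\epsilon_i^{-2}\prod_{j\in S}\epsilon_j .$$
If $\#S=2$, the integral is $\lesssim1$ for every $\Omega$.
\end{lemma}

\begin{proof}
The form $Q$ is non-negative and vanishes only on the multiples of $\one$. So its principal submatrix $A$ with indices in $S$ is positive definite. With the other variables fixed, $w_S=Ay_S+\text{const}$ and $Q-1=q(w_S)-t$, where $q(w)=\langle A^{-1}w,w\rangle$ and $t$ does not depend on $y_S$.

Let $F$ be the part of the ellipsoid $\{q=t\}$ corresponding to $\Omega$, and assume that $F\ne\emptyset$. In polar coordinates, our integral is a constant times $t^{-1}|\Gamma|$, where $\Gamma=\{\theta w:0\le\theta\le1,\ w\in F\}$. Now $t\gtrsim\epsilon_i^2$, and $\Gamma$ lies in the box $\{|w_j|\lesssim\epsilon_j\}$. This proves the first claim. If $\#S=2$, then $|\Gamma|\le|\{q\le t\}|\lesssim t$.
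\end{proof}

\subsection*{The decomposition}
Fix a set $\cZ\subset\cN$. For $j\in\cZ$ put $m_j(\sigma)=0$. For $j\notin\cZ$ let $m_j(\sigma)$ be the least integer $m\ge0$ with $|w_j|>n^{-2}2^{-m}$. Let $T_\bm$ be the part of $T$ on which $(m_j(\sigma))_{j\in\cN}$ equals $\bm$, and put $\epsilon_j=2^{-m_j}$. On this part $|w_j|\lesssim\epsilon_j$ for all $j$, and $|w_j|\gtrsim\epsilon_j$ for $j\notin\cZ$.

Some $|w_j|$ is at least $n^{-1/2}$. Since $\sum_{j\in\cN}w_j=0$, a second one is at least $n^{-3/2}$. So \emph{at least two of the $m_j$ vanish}, and the sets
$$L_\nu=\{j\in\cN:m_j\ge\nu\},\qquad\nu=1,2,\dots,$$
satisfy
\begin{equation}\label{sets}
L\cap\cZ=\emptyset,\qquad\#L^c\ge2 .
\end{equation}

Call $\beta$ \emph{admissible} if either $s=0$ and $|\beta|\ge1$, or $0<s<1$ and $\beta_j\le1-s$ for all $j\ge1$. For $L\subset\cN$ define
\begin{equation}\label{gamma}
\gamma_\beta(L)=\min\big\{\beta(L)-2s\chi_L(0),\ |\beta|+\beta(L^c)-2\big\},
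\end{equation}
with one exception: if $n\ge3$ and $L=\{0\}$, we subtract $s$ from the right side. For admissible $\beta$ we have $\gamma_\beta(\emptyset)=0$.

\begin{proposition}\label{piece}
If $\beta$ is admissible and vanishes on $\cZ$, then
$$\|T_\bm\|_\beta\lesssim2^{-\sum_{\nu\ge1}\gamma_\beta(L_\nu)},$$
with a constant depending only on $n$.
\end{proposition}

\begin{proof}
\textbf{Case 1: $s=0$.} Fix $i\notin\cZ$. We claim that
\begin{equation}\label{face}
\|T_\bm\|_{\beta'}\lesssim\epsilon_i^{-2}\prod_{j\in\cN}\epsilon_j^{\beta_j'}\qquad\text{for all }\beta'\in[0,1]^{\cN}\text{ with }\beta_i'=1 .
\end{equation}
By convexity we may assume that $\beta'=\chi_S$ with $i\in S$. If $S\ne\cN$, Lemma~\ref{slice} bounds \eqref{form} by
$$C\epsilon_i^{-2}\prod_{j\in S}\epsilon_j\|f_j\|_\infty\prod_{j\notin S}\|f_j\|_1,$$
which is \eqref{face} by duality. If $S=\cN$, remove from $S$ an index $k\ne i$ with $\epsilon_k=1$ and use monotonicity.

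Next let $0\le\theta_j\le\beta_j$ with $\sum_{j\in\cN}\theta_j=1$. For each $i$ with $\theta_i>0$ define $\beta^{(i)}\in[0,1]^\cN$ by
$$\beta^{(i)}_i=1,\qquad\beta^{(i)}_j=\frac{\beta_j-\theta_j}{1-\theta_j}\quad(j\ne i).$$
Such an $i$ is not in $\cZ$, and $\beta=\sum_i\theta_i\beta^{(i)}$. So \eqref{face} and convexity give
$$\|T_\bm\|_\beta\lesssim\prod_{j\in\cN}\epsilon_j^{\beta_j-2\theta_j}=2^{-\sum_{\nu\geq1}(\beta(L_\nu)-2\theta(L_\nu))}.$$
To choose $\theta$, run through the indices in order of increasing $m_j$, taking each $\theta_j$ as large as possible until the total reaches $1$. This can be done because $|\beta|\ge1$. Then $\theta(L_\nu^c)=\min\{1,\beta(L_\nu^c)\}$ for every $\nu$, and hence $\beta(L_\nu)-2\theta(L_\nu)=\gamma_\beta(L_\nu)$.

\smallskip\noindent
\textbf{Case 2: $s>0$.} Here $0\notin\cZ$. Put $\rho=\epsilon_0$ if $n=2$, and $\rho=\max\{\epsilon_0,\min_{j\ge1}\epsilon_j\}$ if $n\ge3$. We first prove
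\begin{equation}\label{half}
\|T_\bm(f_1,\dots,f_n)\|_{1/2}\lesssim\frac\rho{\epsilon_0}\prod_{j=1}^n\|f_j\|_1 .
\end{equation}

Let $n\ge3$, and assume by symmetry that $\epsilon_n=\min_{j\ge1}\epsilon_j$. Both $\sigma_n$ and $\sigma_1+\dots+\sigma_{n-1}=w_0-\sigma_n$ are $O(\rho)$. So $y_n$ and $h=\frac1{n-1}(y_1+\dots+y_{n-1})$ both lie within $O(\rho)$ of $x$. Partition $\R$ into intervals $I$ of length $\rho$, and let $I^*$ be a sufficiently large fixed dilate of $I$. Lemma~\ref{slice} with $S=\{0\}$ gives
$$\int_IT_\bm(f)\,dx\lesssim\epsilon_0^{-1}u_Iv_I,$$
where
$$u_I=\int_{I^*}f_n,\qquad v_I=\int_{\{h\in I^*\}}\prod_{j=1}^{n-1}f_j(y_j)\,dy_1\cdots dy_{n-1}.$$
The intervals $I^*$ have bounded overlap. Two applications of the Cauchy--Schwarz inequality give
$$\int T_\bm(f)^{1/2}\,dx\lesssim\Big(\frac\rho{\epsilon_0}\Big)^{1/2}\sum_I(u_Iv_I)^{1/2}\lesssim\Big(\frac\rho{\epsilon_0}\prod_{j=1}^n\|f_j\|_1\Big)^{1/2},$$
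which is \eqref{half}.

If $n=2$, then $|w_0|\lesssim\epsilon_0$ forces $\sigma=\pm2^{-1/2}(1,-1)+O(\epsilon_0)$. For each sign, $y_1$ and $y_2$ lie within $O(\epsilon_0)$ of fixed translates of $x$, and the same argument applies.

Now write $\beta=(1-s)\beta'+s(2,0,\dots,0)$, where $\beta'=(1,\frac{\beta_1}{1-s},\dots,\frac{\beta_n}{1-s})$ falls under Case~1. The number $(1-s)\gamma_{\beta'}(L)$ equals the minimum in \eqref{gamma}. Indeed, if $0\in L$ the two entries agree term by term, and if $0\notin L$ both minima equal $\beta(L)$. Finally, $\log_2(\rho/\epsilon_0)$ is $0$ if $n=2$, and it is the number of $\nu$ with $L_\nu=\{0\}$ if $n\ge3$. The result follows from Case~1, \eqref{half} and convexity.
\end{proof}

\subsection*{Summing the pieces}

\begin{proposition}\label{sum}
Let $\beta$ be admissible and let $\cZ=\{j\in\cN:\beta_j=0\}$. If $n\ge3$ and $s>0$, assume also that $s<\frac12<b$. Then $\|T\|_\beta<\infty$ in each of the following cases:
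\begin{enumerate}[(a)]
\item $|\beta|+\kappa>2$;
\item $|\beta|+\kappa=2$, $\kappa>0$ and $\#\cZ\le n-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L\ne\emptyset$ satisfy \eqref{sets}. The first entry of the minimum in \eqref{gamma} is positive, because $\beta_j>0$ on $L$ and $\beta_0-2s=1-s>0$ when $s>0$. The second entry is at least $|\beta|+\kappa-2$, with equality only if $\beta(L^c)=\kappa$. In the exceptional case $n\ge3$, $L=\{0\}$, $s>0$, we have
$$\gamma_\beta(\{0\})=\min\{1-2s,\ 2b-1\}>0 .$$
Therefore $\gamma_\beta(L)>0$, unless we are in case (b) and $\beta(L^c)=\kappa$.

In case (a), Proposition~\ref{piece} thus gives $\|T_\bm\|_\beta\lesssim2^{-c\max_jm_j}$ for some $c>0$. The $\varrho$-th powers of these bounds are summable in $\bm$.

Assume (b). Since $\kappa>0$, we have $\#\cZ\le1$. Hence $\beta(L^c)>\kappa$ whenever $\#L^c\ge3$. Let $J=\{j\in\cN:0<\beta_j<1\}$. We have
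$$\sum_{j\in\cN\setminus\cZ}\alpha_j=n+1-\#\cZ-|\beta|=n-1-\#\cZ+\kappa\ge1 .$$
If $r\ge1$, the left side is $\sum_{j\in J}\alpha_j$. If $r<1$, it is $\sum_{j\in J}\alpha_j+1-\frac1r$. In either case
\begin{equation}\label{holder}
\varrho\sum_{j\in J}\alpha_j\ge1 .
\end{equation}

\smallskip\noindent
\textbf{Step 1: reduction to one parameter.} Fix a small $\eta>0$. Let $\mathcal U$ be the set of $\tilde\beta$ with $\tilde\beta_j=\beta_j$ for $j\notin J$ and $|\tilde\beta_j-\beta_j|\le\eta$ for $j\in J$. For $\eta$ small, every such $\tilde\beta$ is admissible. Indeed, if $s=0$, then $\kappa\le\frac23|\beta|$ gives $|\beta|\ge\frac65$; if $s>0$, then $\beta_j\le b=1-s-\kappa<1-s$ for $j\ge1$. By continuity we may also assume that $\gamma_{\tilde\beta}(L)\ge c>0$ for all $\tilde\beta\in\mathcal U$ and all $L\neq\emptyset$ that satisfy \eqref{sets} and $\#L^c\ge3$.

To each $\bm$ assign a pair $\Pi\subset\cN$ that contains $\cZ$ and on which $\bm$ vanishes, together with the integer $m=\min_{j\notin\Pi}m_j$. Then $L_\nu=\Pi^c$ for $1\le\nu\le m$, and $\#L_\nu^c\ge3$ for $\nu>m$. So
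$$\|T_\bm\|_{\tilde\beta}\lesssim2^{-m\gamma_{\tilde\beta}(\Pi^c)}\,2^{-c(\max_jm_j-m)} .$$
Let $T^{\Pi,m}$ be the sum of the $T_\bm$ with given $\Pi$ and $m$. At most $(d+1)^n$ of these have $\max_jm_j=m+d$. Hence
\begin{equation}\label{onepar}
\|T^{\Pi,m}\|_{\tilde\beta}\lesssim2^{-m\gamma_{\tilde\beta}(\Pi^c)},\qquad\tilde\beta\in\mathcal U .
\end{equation}

If $\beta(\Pi)>\kappa$, we take $\tilde\beta=\beta$ and sum a geometric series. Suppose that $\beta(\Pi)=\kappa$. The exception in the definition of $\gamma$ does not apply to $\Pi^c$, because $\#\Pi^c=n-1$. At $\beta$ the first entry of the minimum is positive and the second is zero. So, for $\eta$ small,
\begin{equation}\label{linear}
\gamma_{\tilde\beta}(\Pi^c)=|\tilde\beta|+\tilde\beta(\Pi)-2=\sum_{j\in J}c_j(\tilde\beta_j-\beta_j),\qquad c_j=1+\chi_\Pi(j).
\end{equation}

\smallskip\noindent
\textbf{Step 2: the critical sum.} If $r\ge1$, let $f_0$ be supported in $[0,1]$, let $p_0=r'$, and put $U_m=\int f_0\,T^{\Pi,m}(f_1,\dots,f_n)\,dx$. If $r<1$, put $U_m=\|T^{\Pi,m}(f_1,\dots,f_n)\|_{L^r([0,1])}$; in this case $0\notin J$. We normalize $\|f_j\|_{p_j}=1$ and must show that $\sum_mU_m^\varrho\lesssim1$.

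For $j\in J$ let $f_j^*$ be the decreasing rearrangement of $f_j$. Write $f_j=\sum_{\nu\in\mathbb Z}f_{j,\nu}$, where $f_{j,\nu}$ is the restriction of $f_j$ to the set $\{f_j^*(2^{\nu+1})<f_j\le f_j^*(2^\nu)\}$. This set has measure at most $2^{\nu+1}$. With $a_j(\nu)=2^{\nu\alpha_j}f_j^*(2^\nu)$ we therefore have
$$\|a_j\|_{\ell^{p_j}}\lesssim1,\qquad\|f_{j,\nu}\|_{1/(1-\tilde\beta_j)}\lesssim a_j(\nu)\,2^{-\nu(\tilde\beta_j-\beta_j)} .$$
Replace $f_j$ by $f_{j,\nu_j}$ for each $j\in J$. Apply \eqref{onepar} and \eqref{linear} with $\tilde\beta_j-\beta_j=\eta\operatorname{sgn}(\nu_j+c_jm)$. The resulting term of $U_m$ is
$$\lesssim\prod_{j\in J}a_j(\nu_j)\,2^{-\eta|\nu_j+c_jm|} .$$
Summing the $\varrho$-th powers, we get
$$\sum_{m\geq0}U_m^\varrho\lesssim\sum_{m\geq0}\prod_{j\in J}g_j(-c_jm),\qquad g_j=a_j^\varrho*2^{-\varrho\eta|\cdot|}.$$
By Young's inequality, $g_j$ has bounded norm in $\ell^{p_j/\varrho}(\mathbb Z)$. By \eqref{holder} and H\"older's inequality, the last sum is $\lesssim1$.
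\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{two}

Conditions i)--iii) are necessary by Theorem~\ref{thm:nec}, so we assume them. Call $\beta$ \emph{exceptional} if $|\beta|+\kappa=2$ and some $\beta_j$ vanishes. We have to show that $T$ is of strong type exactly when $\beta$ is not exceptional.

\subsection*{Non-exceptional points}
If $r\ge1$, then \eqref{knapp} and $\kappa\le|\beta|$ give $|\beta|\ge1$. If $r<1$, then i) gives $b\le1-s$. Moreover $s<1$, since $s=1$ would force $\beta=(2,0,0)$, which is exceptional. So $\beta$ is admissible. Either $|\beta|+\kappa>2$, or $|\beta|+\kappa=2$ and no $\beta_j$ vanishes. Proposition~\ref{sum} and globalization now give \eqref{bdd}.

\medskip
At an exceptional point the three coordinates can be labelled so that
$$\beta_k=0,\qquad\beta_l\le\beta_i,\qquad2\beta_l+\beta_i=2 .$$
For $a>\alpha\geq0$ we use the function
$$g_{\alpha,a}(t)=|t|^{-\alpha}\big(\log\tfrac1{|t|}\big)^{-a}\chi_{\{0<|t|<1/2\}},$$
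which is lower semicontinuous and belongs to $L^{1/\alpha}$.

\subsection*{The segment $EB$}
Let $k=0$, so that $r=\infty$. By symmetry we may take $l=1$, so $2\alpha_1+\alpha_2=1$ and $\alpha_1\ge\frac13$. Choose $a_j>\alpha_j$ with $a_1+a_2=1$, and let $f_1=g_{\alpha_1,a_1}(\cdot-1)$ and $f_2=g_{\alpha_2,a_2}$. Integrating near $\sigma=(-1,0)$ gives
$$T(f_1,f_2)(0)\gtrsim\int_0^{1/4}\frac{d\theta}{\theta\log(1/\theta)}=\infty .$$
By Fatou's lemma $T(f_1,f_2)$ is lower semicontinuous, so it is not essentially bounded.

\subsection*{The segments $KG$ and $GW$}
Let $k\neq0$. By symmetry we may treat the mirror images of these segments, on which $p_1=1$. Suppose that \eqref{bdd} holds. Take $f_1=\frac1{2\epsilon}\chi_{[-\epsilon,\epsilon]}$ and let $\epsilon\to0$. For lower semicontinuous $f_2$, Fatou's lemma gives
$$\|Hf_2\|_{L^r(0,1)}\lesssim\|f_2\|_{p_2},\qquad Hf_2(x)=\frac{f_2(x+\sqrt{1-x^2})}{\sqrt{1-x^2}} .$$

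If $l=0$, then $\frac1r=\frac{1+\alpha_2}2$ and $\alpha_2\le\frac13$. Take $f_2=g_{\alpha_2,1/r}(\cdot-1)$ and $x_0=1$. Near $x_0$, the quantity $x+\sqrt{1-x^2}-1$ is comparable to $(1-x)^{1/2}$.

If $l=2$, then $\frac1r=2\alpha_2>0$. Take $f_2=g_{\alpha_2,1/r}(\cdot-\sqrt2)$ and $x_0=2^{-1/2}$. Near $x_0$, the quantity $\sqrt2-x-\sqrt{1-x^2}$ is comparable to $(x-x_0)^2$.

In both cases $\frac1r>\alpha_2$, so $f_2\in L^{p_2}$. But for $x<x_0$ close to $x_0$,
$$Hf_2(x)^r\gtrsim\Big(|x-x_0|\log\frac1{|x-x_0|}\Big)^{-1},$$
which is not integrable. This contradiction finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:all}}\label{all}

Necessity is contained in Theorem~\ref{thm:nec}. Assume i)--iii). By globalization it suffices to prove that $\|T\|_\beta<\infty$.

Suppose that $r<1$, so that $b>\frac12$ by hypothesis. If $s>1-b$, we lower $\beta_0$ to $\max\{1,2-b\}$. The new vector has $|\beta|\ge2$, so it still satisfies \eqref{knapp}, and by monotonicity it is enough to treat it. We may therefore assume that
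$$s=0\qquad\text{or}\qquad0<s\le1-b<\tfrac12 .$$
In both cases $\beta$ is admissible and satisfies the standing hypothesis of Proposition~\ref{sum}. If $\kappa>0$, then $\#\cZ\le1\le n-2$. So that proposition covers everything except the case $\kappa=0$, $|\beta|=2$.

\subsection*{The case $|\beta|=2$ and $r\ge1$}
The vertices of the polytope $\{\beta\in[0,1]^\cN:|\beta|=2\}$ are the vectors $\chi_S$ with $\#S=2$. At these vectors the estimate follows from \eqref{form} and the last assertion of Lemma~\ref{slice}. Convexity gives the rest.

\subsection*{The case $|\beta|=2$ and $r<1$}
Now $b=1-s$ and $0<s<\frac12$. So $\beta$ is a convex combination of the vectors $(1+s)e_0+(1-s)e_j$, $1\le j\le n$. By convexity and symmetry it suffices to prove
\begin{equation}\label{vertex}
\|T(f_1,\dots,f_n)\|_{\frac1{1+s}}\lesssim\|f_n\|_{1/s}\prod_{j=1}^{n-1}\|f_j\|_1 .
\end{equation}
We may assume that $0<\|f_n\|_{1/s}<\infty$. Fix $q$ with $2<q<\frac1s$, and let $F=(\mathcal M(f_n^q))^{1/q}$, where $\mathcal M$ is the uncentred Hardy--Littlewood maximal operator. Then $F>0$ everywhere, and $\|F\|_{1/s}\lesssim\|f_n\|_{1/s}$.

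Fix $y_1,\dots,y_{n-1}$ and let $h$ be their mean. Then
$$Q-1=(n-1)(y_0-h)^2+(y_n-y_0)^2-t^2,\qquad t^2=1-\sum_{j=1}^{n-1}(y_j-h)^2 .$$
Only the case $t>0$ contributes. The ellipse $Q=1$ in the $(y_0,y_n)$-plane is parametrized by
$$y_0=h+\frac{t\cos\phi}{\sqrt{n-1}},\qquad y_n=y_0+t\sin\phi=h+t'\sin(\phi+\phi_0),$$
where $t'=t\sqrt{n/(n-1)}$ and $\phi_0$ is a constant. The measure $\delta(Q-1)\,dy_0\,dy_n$ is a fixed multiple of $d\phi$. Since $q'<2$, H\"older's inequality gives
$$\int_0^{2\pi}f_n(y_n)\,d\phi=2\int_{-1}^1\frac{f_n(h+t'u)}{\sqrt{1-u^2}}\,du\lesssim\Big(\frac1{2t'}\int_{h-t'}^{h+t'}f_n^q\Big)^{1/q}\le\inf_{|x-h|\le t'}F(x).$$
As $|y_0-h|\le t'$ on the ellipse, it follows that
$$\int\frac{f_n(y_n)}{F(y_0)}\,\delta(Q-1)\,dy_0\,dy_n\lesssim1 .$$
Using \eqref{form} with $f_0=1/F$, we obtain $\|T(f)/F\|_1\lesssim\prod_{j<n}\|f_j\|_1$. Finally,
$$\|T(f)\|_{\frac1{1+s}}\le\|T(f)/F\|_1\,\|F\|_{1/s}$$
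by H\"older's inequality. This proves \eqref{vertex}, and with it the theorem. \qed

\end{document}
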